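\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{case}{Case}

\title[A short proof of boundary rigidity]{A short proof of the boundary rigidity of systolic and Helly complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blufstein, Chalopin, and Chepoi showed that finite (weakly) systolic complexes and finite Helly complexes are determined by the distances between their boundary vertices. We give a short proof that does not use dismantlability. We sort the vertices lexicographically by their distances to the boundary and scan them in decreasing order. Each scanned vertex has at most one unknown neighbor, and an explicit rule recovers it. The scan takes polynomial time for systolic complexes of every dimension, which answers a question of the same authors.
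\end{abstract}

\maketitle

\section{Introduction}

How much of a space can be seen from the distances between its boundary points? For a tree, the distances between the leaves determine everything \cite{Bu,Za}. For simple Riemannian manifolds, the analogous statement is the boundary rigidity conjecture of Michel \cite{Mi}, proved for surfaces by Pestov and Uhlmann \cite{PeUh}. On the combinatorial side, Haslegrave \cite{Ha} answered a question of Benjamini by treating triangulated discs with inner degrees at least 6. Haslegrave, Scott, Tamitegama, and Tan \cite{HaScTaTa} took the problem to cell complexes of higher dimension, and Chalopin and Chepoi \cite{ChCh} solved it for CAT(0) cube complexes. Blufstein, Chalopin, and Chepoi \cite{BlChCh} then solved it for two classes of simplicial complexes, the systolic and the Helly complexes. The purpose of this note is to simplify their proof.

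Systolic complexes \cite{Ch_CAT,JaSw} are the clique complexes of the bridged graphs of \cite{FaJa,SoCh}, and weakly systolic complexes \cite{ChOs} form a larger class. To our knowledge, the only earlier proof of their boundary rigidity is the one in \cite{BlChCh}. It deletes dominated vertices one at a time, and obtains them from the theorems that BFS and LexBFS dismantle bridged and weakly bridged graphs \cite{Ch_bridged,ChOs}. Through the deletions, it keeps track of a smaller complex, of a set containing its boundary, and of the metric on this set. The vertex to delete is chosen by looking at the complex rather than at the boundary distances. For this reason a polynomial algorithm is obtained only in dimension 2, by a separate argument, and the general case is left as \cite[Question 6.1]{BlChCh}.

Our first theorem contains Theorems 1.1 and 1.2 and Corollary 3.1 of \cite{BlChCh}, and answers this question.

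\begin{theorem}\label{thm:systolic}
The class of finite weakly systolic complexes, and hence that of finite systolic complexes, is boundary rigid. The 1-skeleton of such a complex can be computed from its boundary distance matrix in $O(n_0n^2)$ time, where $n$ is the number of vertices and $n_0$ is the number of boundary vertices.
\end{theorem}

The proof takes place in one fixed graph, and nothing is deleted. We represent each vertex by the vector of its distances to the boundary, and compare these vectors lexicographically. The main point (Lemma~\ref{l:largest}) is that an interior vertex is adjacent to all the other smaller neighbors of its largest neighbor. As a result, a scan in decreasing order meets the unknown vertices one at a time. The only properties of the graph that we use are the triangle condition and the convexity of balls, both of which belong to the definition of weakly systolic complexes.

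Several ideas come from earlier work. Recovering the complex from the outside, one vertex per step, is the strategy of \cite{BlChCh}. Our Lemmas~\ref{l:link}, \ref{l:extension}, and~\ref{l:rule} are variants of their Lemmas 2.4 and 2.5 and of their update of the distance matrix. In dimension 2 they break ties with a second basepoint, and the lexicographic order can be seen as an iteration of this device. For Helly complexes, the embedding by boundary distances (Lemma~\ref{l:embedding}) is due to Blufstein \cite{Bl}, whose argument we follow.

Helly complexes are the clique complexes of graphs whose balls have the Helly property. The same scan applies to them and gives Theorem 1.3 of \cite{BlChCh}.

\begin{theorem}\label{thm:helly}
The class of finite Helly complexes is boundary rigid. The 1-skeleton of such a complex can be computed from its boundary distance matrix in $O(n_0n^2)$ time.
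\end{theorem}

The first assertion of Theorem~\ref{thm:helly} already has a short proof in \cite{Bl}, which identifies a Helly graph with the discrete injective hull of its boundary, and we do not claim to improve on it. That proof does not cover systolic complexes, since the hull is always a Helly graph and a bridged graph need not be one.

\section{Preliminaries}

\subsection{Graphs and simplicial complexes}
Graphs $G=(V,E)$ are finite, simple, and connected, with distance $d$. We write $u\sim v$ for adjacency, and $B_k(x)$ and $S_k(x)$ for the sets of vertices at distance at most $k$ and exactly $k$ from $x$. An \emph{$x$-parent} of $u$ is a neighbor $p$ of $u$ with $d(x,p)=d(x,u)-1$.

A \emph{clique} is a set of pairwise adjacent vertices. For a nonempty clique $\sigma$, we denote by $N(\sigma)$ the set of vertices adjacent to every vertex of $\sigma$. We abbreviate this to $N(u)$ for a vertex and to $N(uv)$ for an edge. A \emph{dominating clique} of a set $A\subseteq V$ is a nonempty clique $Q\subseteq A$ such that each vertex of $A\setminus Q$ has a neighbor in $Q$. If $Q=\{q\}$, then $q$ is a \emph{dominating vertex} of $A$. The simplices of the \emph{clique complex} $X$ of $G$ are the nonempty cliques, so that $X$ and $G$ determine each other.

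\subsection{Boundary rigidity of simplicial complexes}
We use the definitions of \cite{BlChCh}. The \emph{boundary} $\partial X$ consists of the simplices that are facets of exactly one simplex, together with their faces. In a clique complex, $\tau$ is a facet of exactly one simplex if and only if $|N(\tau)|=1$. We identify $\partial X$ with its vertex set and call the other vertices \emph{interior}. The \emph{boundary distance matrix} records the distances in $G$ between the vertices of $\partial X$.

\begin{definition}
A class of complexes is \emph{boundary rigid} if, for all $X$ and $Y$ in the class, every distance-preserving bijection $\partial X\to\partial Y$ extends to an isomorphism $X\to Y$.
\end{definition}

We assume that $|V|\ge 2$. This loses nothing: in our classes, all complexes other than a point have at least two boundary vertices, as the proof of Lemma~\ref{l:embedding} shows.

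\subsection{Bridged and Helly graphs}
A graph is \emph{weakly bridged} if it is weakly modular and each ball is convex, that is, contains all shortest paths between its vertices \cite{ChOs}. We need only the following two conditions, for every vertex $x$.
\begin{enumerate}
\item[(TC)] Two adjacent vertices at the same distance from $x$ have a common $x$-parent.
\item[(PC)] The $x$-parents of any vertex form a clique.
\end{enumerate}
The triangle condition (TC) is part of the definition of weak modularity. The parent condition (PC) holds because two nonadjacent $x$-parents of $u$ would be joined by a shortest path through $u$, which leaves the ball $B_{d(x,u)-1}(x)$. Applying (PC) at distance 2, we see that \emph{the common neighbors of two nonadjacent vertices form a clique}. In particular, there is no induced 4-cycle.

A graph is \emph{bridged} if it has no isometric cycle longer than 3. Bridged graphs are weakly modular \cite{Ch_CAT} and have convex balls \cite{FaJa,SoCh}, so they are weakly bridged. A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. The clique complexes of these three kinds of graphs are the \emph{weakly systolic}, \emph{systolic}, and \emph{Helly complexes}, respectively.

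The next lemma is standard (see \cite[Proposition 4.3]{ChOs} for the second part). We include its proof.

\begin{lemma}\label{l:clique}
Let $G$ be weakly bridged.
\begin{enumerate}[(1)]
\item Let $K$ and $Q\neq\varnothing$ be disjoint cliques such that each vertex of $K$ has a neighbor in $Q$. Then some vertex of $Q$ is adjacent to all vertices of $K$.
\item The vertices of a nonempty clique $\sigma\subseteq S_k(x)$, $k\ge1$, have a common $x$-parent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $K\ne\varnothing$. The nonempty sets $N(a)\cap Q$, $a\in K$, form a chain, since two incomparable ones would give an induced 4-cycle. Take a vertex of the smallest one.

(2) Pick $u\in\sigma$. By (PC) and (TC), part (1) applies to $K=\sigma\setminus\{u\}$ and the set $Q$ of $x$-parents of $u$.
\end{proof}

\section{Boundary rigidity of systolic complexes}\label{s:systolic}

Throughout this section, $G$ is a weakly bridged graph and $X$ is its clique complex.

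\subsection{Interior vertices}
The definition of the boundary enters the proof only through the following lemma.

\begin{lemma}\label{l:link}
If a clique $\sigma$ contains an interior vertex, then $N(\sigma)$ has no dominating clique.
\end{lemma}

\begin{proof}
Suppose that $Q$ is one. Let $K$ be a maximal clique of $N(\sigma)\setminus Q$, possibly empty, and let $R=N(\sigma\cup K)$. Then $R\subseteq Q$ by the maximality of $K$, and $R\ne\varnothing$ by Lemma~\ref{l:clique}(1). For $q\in R$, the clique $\tau=\sigma\cup K\cup(R\setminus\{q\})$ satisfies $N(\tau)=\{q\}$. Hence $\sigma\subseteq\partial X$, a contradiction.
\end{proof}

\begin{lemma}\label{l:extension}
If a clique $\sigma\subseteq S_k(x)$ contains an interior vertex, then $N(\sigma)$ meets $S_{k+1}(x)$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Suppose that $k\ge1$ and $N(\sigma)\subseteq B_k(x)$. The set $Q=N(\sigma)\cap S_{k-1}(x)$ is a nonempty clique by Lemma~\ref{l:clique}(2) and (PC). Each $a\in N(\sigma)\setminus Q$ has a neighbor in $Q$, by Lemma~\ref{l:clique}(2) applied to $\sigma\cup\{a\}$. This contradicts Lemma~\ref{l:link}.
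\end{proof}

List the boundary vertices in any order as $b_1,\dots,b_{n_0}$, and put
\[
\varphi(v)=\bigl(d(b_1,v),\dots,d(b_{n_0},v)\bigr)\qquad(v\in V).
\]

\begin{lemma}\label{l:embedding}
For all $x,y\in V$, we have $d(x,y)=\|\varphi(x)-\varphi(y)\|_\infty$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\ge$. For the converse, start at $y$ and, as long as the current vertex is interior, move to a neighbor farther from $x$. Lemma~\ref{l:extension} provides such a neighbor. The walk ends at some $b\in\partial X$ with $d(b,x)=d(b,y)+d(y,x)$.
\end{proof}

Thus it suffices to compute the set $\varphi(V)$. The next lemma computes the vector of an interior vertex $v$ from a neighbor $u$ and the other neighbors of $u$.

\begin{lemma}\label{l:rule}
Let $v$ be an interior vertex, let $u\sim v$, and let $x\in V$. Put $\varepsilon(w)=d(x,w)-d(x,u)$.
\begin{enumerate}[(1)]
\item If $\varepsilon$ takes both values $1$ and $-1$ on $N(uv)$, then $\varepsilon(v)=0$.
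\item If it takes exactly one of these two values on $N(uv)$, then $\varepsilon(v)$ is that value.
\item If it takes neither, then $\varepsilon(v)=1$ when $x=u$ or $u$ has an $x$-parent other than $v$, and $\varepsilon(v)=-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $\varepsilon$ at adjacent vertices differ by at most 1, which gives (1). Conversely, if $\varepsilon(v)=0$, then $\varepsilon$ takes both values on $N(uv)$, by (TC) and Lemma~\ref{l:extension}. So $\varepsilon(v)=\pm1$ in the other two cases, and (2) follows.

Consider (3). If $\varepsilon(v)=1$, then either $x=u$, or $u$ has an $x$-parent and it is not $v$. If $\varepsilon(v)=-1$, then $x\neq u$ and $v$ is an $x$-parent of $u$. It is the only one, because the $x$-parents of $u$ induce a connected subgraph and none of them lies in $N(uv)$.
\end{proof}

\subsection{The lexicographic order}
Write $w<u$ if $\varphi(w)$ is smaller than $\varphi(u)$ at the first coordinate where they differ. This is a total order on $V$ by Lemma~\ref{l:embedding}. Put $z=b_1$. Then $z$ is the smallest vertex, and $w<u$ implies $d(z,w)\le d(z,u)$. By Lemma~\ref{l:extension}, \emph{an interior vertex is a $z$-parent of its largest neighbor}, and in particular is smaller than it.

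\begin{lemma}\label{l:largest}
If $v$ is an interior vertex and $u$ is its largest neighbor, then
\[
N(uv)=\{w\in N(u): w<u,\ w\ne v\}.
\]
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ holds by the choice of $u$. Suppose that some $w$ in the right-hand side is not adjacent to $v$, and let $k=d(z,u)$. Since $v$ is a $z$-parent of $u$, (PC) shows that $w$ is not one, so $d(z,w)=k$. Let $Q$ be the set of common neighbors of $v$ and $w$ other than $u$. Then $Q\cup\{u\}$ is a clique, so $Q\subseteq N(uv)$. By (TC), $u$ and $w$ have a common $z$-parent, and by (PC) it lies in $Q$. Thus $Q\ne\varnothing$. We show that each $a\in N(uv)\setminus Q$ has a neighbor in $Q$, which contradicts Lemma~\ref{l:link}.

The vertices $a$ and $w$ are nonadjacent neighbors of $u$, both smaller than $u$. Let $b$ be the first boundary vertex for which $d(b,a)$ or $d(b,w)$ differs from $d(b,u)$. Neither of these two distances exceeds $d(b,u)$. So one of $a,w$ is a $b$-parent of $u$, and by (PC) the other is at the same distance from $b$ as $u$. By (TC), the latter has a common $b$-parent $t$ with $u$, and by (PC), $t$ is adjacent to the former. Hence $t\sim u,a,w$.

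If $t\sim v$, then $t$ is a neighbor of $a$ in $Q$. Suppose that $t\not\sim v$. By (PC), $t$ is not a $z$-parent of $u$. Nor is $t$ in $S_{k+1}(z)$, where it would have the nonadjacent $z$-parents $a$ and $w$. So the triangle $\{u,t,w\}$ lies in $S_k(z)$, and its vertices have a common $z$-parent $q$ by Lemma~\ref{l:clique}(2). By (PC), $q\sim v$, whence $q\in Q$. Finally, $q$ and $a$ are common neighbors of the nonadjacent vertices $v$ and $t$, so $q\sim a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:systolic}}\label{s:scan}
Let $u_1>u_2>\dots>u_n=z$ be the vertices of $G$, and put
\[
W_i=\partial X\cup N(u_1)\cup\dots\cup N(u_{i-1}).
\]
Every interior vertex has a larger neighbor, so $u_1,\dots,u_i\in W_i$. Hence $u_i$ is the $i$th largest element of $W_i$, and $W_n=V$. The set $\varphi(W_1)$ consists of the rows of the boundary distance matrix. We show how to compute $\varphi(W_{i+1})$ from $\varphi(W_i)$ when $u=u_i\ne z$.

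Let $A$ be the set of neighbors of $u$ in $W_i$ that are smaller than $u$, and let $P$ be the set of $z$-parents of $u$ in $A$. By Lemma~\ref{l:embedding}, these sets and their adjacencies can be read from $\varphi(W_i)$. There are two cases.

\begin{case}
$N(u)\subseteq W_i$.
\end{case}

Then $W_{i+1}=W_i$, and $P$ contains all the $z$-parents of $u$. By (PC) and (TC), $P$ is a dominating clique of $A$.

\begin{case}
There is a vertex $v\in N(u)\setminus W_i$.
\end{case}

Then $v$ is interior and $u$ is its largest neighbor. The same would hold for a second vertex $v'\in N(u)\setminus W_i$. By Lemma~\ref{l:largest}, applied to $v$ and to $v'$, the vertex $v'$ would be a dominating vertex of $N(uv)$, contrary to Lemma~\ref{l:link}. Hence $W_{i+1}=W_i\cup\{v\}$, and Lemma~\ref{l:largest} gives $A=N(uv)$. By Lemma~\ref{l:link}, $A$ has no dominating clique. Moreover, $N(u)\setminus\{v\}=N(u)\cap W_i$, so Lemma~\ref{l:rule} with $x=b_1,\dots,b_{n_0}$ computes $\varphi(v)$ from $\varphi(W_i)$.

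\medskip
Step $i$ of the reconstruction is therefore the following: \emph{if $P$ is not a dominating clique of $A$, add the vector given by Lemma~\ref{l:rule}.} We stop when $u_i=z$, and we then hold $\varphi(V)$.

This procedure uses only the boundary distance matrix. Let $Y$ be another weakly systolic complex and $\pi\colon\partial X\to\partial Y$ a distance-preserving bijection. List $\partial Y$ as $\pi(b_1),\dots,\pi(b_{n_0})$. Then the maps $\varphi_X$ and $\varphi_Y$ have the same image. By Lemma~\ref{l:embedding}, $\varphi_Y^{-1}\circ\varphi_X$ is an isometry of the 1-skeleta extending $\pi$, and hence an isomorphism $X\to Y$.

For the running time, we keep $\varphi(W_i)$ sorted, together with the adjacency matrix of $W_i$. Each step adds at most one vector, so $|A|\le|W_i|-i<n_0$, and the test takes $O(n+n_0^2)$ time. Computing a new vector and comparing it with the known ones takes $O(n_0n)$ time. There are $n-1$ steps, which gives $O(n_0n^2)$ in total. \qed

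\section{Boundary rigidity of Helly complexes}

Let now $G$ be a Helly graph. The role of (PC) and Lemma~\ref{l:clique} is played by an observation of Bandelt and Pesch \cite{BaPe}.

\begin{lemma}\label{l:helly}
If $k=d(x,u)\ge1$, then some $x$-parent $p$ of $u$ is a dominating vertex of $N(u)\cap B_k(x)$.
\end{lemma}

\begin{proof}
For $k=1$, take $p=x$. For $k\geq 2$, the balls $B_{k-1}(x)$, $B_1(u)$, and $B_1(w)$ for $w\in N(u)\cap B_k(x)$ intersect pairwise. Take a common vertex $p$.
\end{proof}

In particular, (TC) holds, and the $x$-parents of a vertex induce a connected subgraph.

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
We follow Section~\ref{s:systolic}, with dominating vertices in place of dominating cliques.

In Lemma~\ref{l:link}, the assumption on $G$ served only to show that $R\ne\varnothing$, which is obvious when $|Q|=1$. So $N(\sigma)$ has no dominating vertex if $\sigma$ contains an interior vertex.

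For Lemma~\ref{l:extension}, suppose that $k\ge1$ and $N(\sigma)\subseteq B_k(x)$. Lemma~\ref{l:helly}, applied to $x$ and any $u\in\sigma$, gives a dominating vertex of $N(\sigma)$, a contradiction. The proofs of Lemmas~\ref{l:embedding} and~\ref{l:rule} now apply unchanged, since they use only Lemma~\ref{l:extension}, (TC), and the connectivity of the set of parents.

For Lemma~\ref{l:largest}, let $p$ be given by Lemma~\ref{l:helly} for $z$ and $u$. It is a dominating vertex of the set $\{w\in N(u):w<u\}$, which contains $v$ and $N(uv)$. If $p\neq v$, then $p$ is a dominating vertex of $N(uv)$, which is impossible. So $p=v$, as required.

Finally, consider a step of Section~\ref{s:scan}. In Case 1, $A$ has a dominating vertex by Lemma~\ref{l:helly}. In Case 2, the same argument as before gives $W_{i+1}=W_i\cup\{v\}$ and $A=N(uv)$, so $A$ has none. We therefore add a vector exactly when $A$ has no dominating vertex. The deduction of rigidity and the running time are unchanged.
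\end{proof}

\section{Final remarks}

Recall that $u$ is \emph{dominated} if $N(u)$ has a dominating vertex. The bottleneck identified in \cite{BlChCh} was to find such a vertex from the boundary distances. The scan avoids this task, although a dominated vertex is of course easy to find once $G$ is known. In fact, the lexicographic order need not be a dismantling order.

\begin{example}
Take a triangle $p_1p_2p_3$, with indices modulo 3. For each $j$, add two adjacent vertices $a_j$ and $b_j$, both adjacent to $p_j$ and $p_{j+1}$. Then add a vertex $u$ adjacent to all the $p_j$ and $a_j$. This graph is chordal, hence bridged, and $b_1,b_2,b_3$ are boundary vertices. If they are listed first, then $u$ is the largest vertex, since the diameter is 2 and $u$ is the only vertex at distance 2 from all three. However, $u$ is not dominated, because $p_{j+2}\not\sim a_j$ for every $j$.
\end{example}

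We have not tried to optimize the running time. For Helly complexes and for 2-dimensional systolic complexes with $m$ edges, the algorithms of \cite{BlChCh} run in $O(n_0m)$ time, which is faster than ours on sparse graphs.

\begin{question}
Can every finite weakly systolic complex be reconstructed from its boundary distance matrix in $O(n_0m)$ time?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaPe} H.-J. Bandelt and E. Pesch, \emph{Dismantling absolute retracts of reflexive graphs}, European J. Combin. 10 (1989), 211--220.

\bibitem{Bl} M. Blufstein, \emph{Helly complexes are Hellyfications of their boundaries}, arXiv:2609.21067 (2026).

\bibitem{BlChCh} M. Blufstein, J. Chalopin, and V. Chepoi, \emph{Boundary rigidity of systolic and Helly complexes}, arXiv:2506.13219 (2025).

\bibitem{Bu} P. Buneman, \emph{A note on the metric properties of trees}, J. Combin. Theory Ser. B 17 (1974), 48--50.

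\bibitem{ChCh} J. Chalopin and V. Chepoi, \emph{Boundary rigidity of finite CAT(0) cube complexes}, arXiv:2310.04223 (2023).

\bibitem{Ch_bridged} V. Chepoi, \emph{Bridged graphs are cop-win graphs: an algorithmic proof}, J. Combin. Theory Ser. B 69 (1997), 97--100.

\bibitem{Ch_CAT} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{ChOs} V. Chepoi and D. Osajda, \emph{Dismantlability of weakly systolic complexes and applications}, Trans. Amer. Math. Soc. 367 (2015), 1247--1272.

\bibitem{FaJa} M. Farber and R. E. Jamison, \emph{On local convexity in graphs}, Discrete Math. 66 (1987), 231--247.

\bibitem{Ha} J. Haslegrave, \emph{Determining triangulations and quadrangulations by boundary distances}, arXiv:2111.13556 (2021).

\bibitem{HaScTaTa} J. Haslegrave, A. Scott, Y. Tamitegama, and J. Tan, \emph{Boundary rigidity of 3D CAT(0) cube complexes}, arXiv:2309.04385 (2023).

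\bibitem{JaSw} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 1--85.

\bibitem{Mi} R. Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. 65 (1981), 71--83.

\bibitem{PeUh} L. Pestov and G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.

\bibitem{SoCh} V. Soltan and V. Chepoi, \emph{Conditions for invariance of set diameters under $d$-convexification in a graph}, Cybernetics 19 (1983), 750--756.

\bibitem{Za} K. A. Zareckii, \emph{Constructing a tree on the basis of a set of distances between the hanging vertices} (in Russian), Uspekhi Mat. Nauk 20 (1965), 90--92.

\end{thebibliography}

\end{document}
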